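# A short proof of the monodromy criterion for extending curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stix proved that a family of smooth hyperbolic curves over a dense open subset of a normal excellent scheme extends if and only if its monodromy does. We give a short proof from textbook facts, valid in all characteristics and without excellence. The main step is that a complete family with trivial pro-$\ell$ outer monodromy is isotrivial. We deduce this from the vanishing of triple cup products on a surface group, which forces the fibres to have the same image, up to translation, in the Albanese variety of the total space.

## 1. Introduction

Schemes are locally noetherian, and $2g-2+n>0$. Let $\mathcal M_{g,n}$ be the stack of smooth proper geometrically connected curves of genus $g$ with $n$ disjoint ordered sections. For such a curve $C$, let $C^\circ$ be the complement of the sections.

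For $C$ over a field $K$ and a prime $\ell\ne\operatorname{char}K$, let $\pi$ be the maximal pro-$\ell$ quotient of $\pi_1(C^\circ_{\bar K})$. Call $C$ **$\ell$-trivial** if the outer Galois action
$$\rho_\ell:\mathrm{Gal}_K\to\mathrm{Out}(\pi)$$
is trivial. This property is preserved by extension of $K$.

**Theorem 1.** *Let $U$ be a dense open subscheme of a normal scheme $S$. The restriction functor $\mathcal M_{g,n}(S)\to\mathcal M_{g,n}(U)$ is fully faithful. For $C\in\mathcal M_{g,n}(U)$, the following are equivalent.*

* **(a)** *$C$ extends to an object of $\mathcal M_{g,n}(S)$.*
* **(b)** *For every $N\ge1$ and every geometric point $u$ of $U[1/N]$, the homomorphism $\pi_1(U[1/N],u)\to\pi_1(\mathcal M_{g,n}[1/N],C_u)$ factors through $\pi_1(S[1/N],u)$.*
* **(c)** *For every $s\in S$, there is a prime $\ell$ invertible at $s$ such that $C$ is $\ell$-trivial over the fraction field $K_s$ of the strict henselisation $\mathcal O^{\rm sh}_{S,s}$.*

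For a finite nonempty set of primes $\mathbb L$, define $\rho_{\mathbb L}$ in the same way, using the maximal pro-$\mathbb L$ quotient.

**Corollary 2.** *Suppose also that $S$ is connected, with function field $K$. Fix a collection of sets $\mathbb L$ such that the open sets $S[1/\mathbb L]$ are nonempty and cover $S$. Then $C$ extends to $S$ if and only if each $\rho_{\mathbb L}$ factors through $\mathrm{Gal}_K\to\pi_1(S[1/\mathbb L])$.*

For excellent $S$, full faithfulness and (a)$\Leftrightarrow$(b) are Stix's main theorem [St, Theorem 1.2]. Since $\mathrm{Gal}_K\to\pi_1(U[1/\mathbb L])$ is surjective, Corollary 2 contains both cases of his second criterion [St, Theorem 2.10].

### Previous proofs

Over a discrete valuation ring, the criterion is due to Oda [O] and Tamagawa [T1]. Over a regular base it then follows from Moret-Bailly's purity theorem [MB].

I know two proofs over a normal base. Both use the Oda–Tamagawa criterion and a compactified moduli space to extend $C$ over a modification of $S$. The difficulty is then to show, in characteristic $p$, that a complete family with trivial monodromy is isotrivial.

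* **Stix [St]** shows that the Jacobians of covers of the family are isogenous to constant ones, by a theorem of Grothendieck based on Lang–Néron. He then uses Tamagawa's construction of covers that are both "new-ordinary" and "new-Torelli" [T2], and the constancy of complete families of ordinary abelian varieties. This requires pairs of large primes.
* **Boggi [B1, Theorem 2.2]**, following a strategy of Stix, needs only one prime, and only a nilpotent quotient of $\pi$. He uses the ampleness of Mumford's class $\kappa_1$, together with the fact that $\kappa_1$ comes from the cohomology of the universal monodromy group. That fact is taken from his work on mapping class groups [B2].

### What is new

The new ingredient is a direct proof of the isotriviality step (Proposition 4), by the pigeonhole principle, a dimension count and the Hurwitz formula. It uses none of the results in the two items above. It also needs no Torelli theorem or compactified moduli space.

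We reprove the case of the good reduction criterion that we need, so no case of the extension criterion is assumed. As a by-product, excellence is unnecessary. That one prime suffices was already known by [B1], and we do not reprove Boggi's refinement to a nilpotent quotient.

Several ideas are borrowed. The closure of the graph and the product decomposition of the fundamental group are used as in [St]. Lemma 5 is Oda's theorem, proved by a covering argument as in [T1]. Removing marked points by a ramified cover is the Kodaira–Parshin trick, also used in [B1]. Bounding an Albanese image by cup products is in the spirit of the Castelnuovo–de Franchis and Siu–Beauville theorems; see [vD, §1] for a pro-$\ell$ version in characteristic zero.

## 2. Standard facts

In §§2–5, $\ell$ is a prime invertible on all schemes considered.

**(F1) Moduli** [DM, Kn, OS]. The stack $\mathcal M_{g,n}$ is of finite type over $\mathbb Z$, and its Isom schemes are finite and unramified. For $g\ge2$, curves of genus $g$ with a basis of the $\ell^2$-torsion of their Jacobian have a fine moduli scheme $M$, separated and of finite type over $\mathbb Z[1/\ell]$.

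A generic section of a finite scheme over a normal integral base extends uniquely. Hence:

$(*)$ *Over a normal integral base, an isomorphism between the generic fibres of two objects of $\mathcal M_{g,n}$ extends uniquely.*

**(F2) The group $\pi$.** It is the pro-$\ell$ completion of
$$\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_n\mid \textstyle\prod[a_j,b_j]\prod c_i=1\rangle,$$
where $c_i$ generates an inertia group at the $i$th marked point [SGA1, XIII 2.12]. Its centre is trivial [A]. For $n=0$ it has cohomological dimension $2$ [NSW, X §1].

**(F3) Torsors in families** [SGA1, XIII 2.9]. Let $C\in\mathcal M_{g,n}(T)$, with structure map $f:C^\circ\to T$. Let $G$ be a finite group of order invertible on $T$. Then $R^1f_*G$ is represented by a finite étale $T$-scheme $H_G$, whose formation commutes with base change. Thus $H_G$ is pulled back from a finite étale cover of $\mathcal M_{g,n}[1/|G|]$. If $G$ is an $\ell$-group, a geometric fibre of $H_G$ is $\mathrm{Hom}(\pi,G)$ modulo conjugation.

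**(F4) The homotopy sequence** [SGA1, IX 6.1, XIII 4.3–4.4]. Suppose that $T$ is the spectrum of a field, or that $T$ is connected and $C^\circ\to T$ has a section. Let $\Pi$ be the quotient of $\pi_1(C^\circ)$ obtained by replacing $\ker(\pi_1C^\circ\to\pi_1T)$ with its maximal pro-$\ell$ quotient. For the group $\pi$ of any geometric fibre, the sequence
$$1\to\pi\to\Pi\to\pi_1T\to1$$
is exact.

**(F5) Stable reduction.** A smooth proper curve of genus $\ge2$ over a discretely valued field acquires a stable model after a finite extension [DM]. If the Galois action on the $\ell$-adic Tate module of its Jacobian has finite image, the dual graph of the geometric special fibre is a tree. This is the Néron–Ogg–Shafarevich criterion, combined with the equality of the toric rank and the first Betti number of the graph [BLR, §§7.4, 9.2, 9.7].

**(F6) The Albanese variety** [Kl, Appendix to §2]. For a smooth projective variety $X$ over an algebraically closed field, the Albanese map induces an isomorphism on $H^1(-,\mathbb Q_\ell)$. The cohomology ring of an abelian variety is generated by $H^1$. For morphisms $\varphi,\psi$ to an abelian variety, $(\varphi-\psi)^*=\varphi^*-\psi^*$ on $H^1$.

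**Lemma 3.** *Let $T$ be normal and integral with function field $K$, and let $C\in\mathcal M_{g,n}(T)$.*

1. *An element of $\mathrm{Gal}_K$ lies in $\ker\rho_\ell$ if and only if it acts trivially on $H_G(\bar K)$ for all finite $\ell$-groups $G$.*
2. *If $C_K$ is $\ell$-trivial, so is every fibre of $C$.*
3. *If $C_K$ is $\ell$-trivial and (F4) applies, then $\Pi=\pi\times\pi_1T$.*

*Proof.* (1) Inner automorphisms fix all conjugacy classes of homomorphisms. Conversely, an automorphism fixing the class of every finite quotient map of $\pi$ is inner on every finite quotient. It is then inner by compactness.

(2) The map $\mathrm{Gal}_K\to\pi_1T$ is surjective. By (1), every $H_G$ is therefore a disjoint union of copies of $T$. Now apply (1) to each fibre.

(3) By the same surjectivity, $\Pi$ acts on $\pi$ by inner automorphisms. As $\pi$ has trivial centre, $\Pi$ is the direct product of $\pi$ and its centraliser. ∎

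## 3. Complete families with trivial monodromy

**Proposition 4.** *Let $B$ be a smooth projective connected curve over an algebraically closed field $k$. Let $f:X\to B$ be a smooth proper family of curves of genus $g\ge2$ with $\ell$-trivial generic fibre. Then the fibres $X_b$, for $b\in B(k)$, are all isomorphic.*

*Proof.* After replacing $B$ by a finite cover, we may assume that $f$ has a section. Then $\Pi=\pi\times\pi_1B$ by Lemma 3. With $\mathbb Q_\ell$-coefficients, this gives
$$H^1(X)=V\oplus f^*H^1(B),\qquad V=\mathrm{Hom}(\pi,\mathbb Q_\ell),$$
and $V$ maps isomorphically onto $H^1(X_b)$ for every $b$. The classes in $V$ are pulled back from a group of cohomological dimension $2$, so
$$v\cup v'\cup v''=0\qquad\text{for all }v,v',v''\in V. \tag{1}$$

Let $\alpha:X\to A$ be the Albanese map. Put $D_b=\alpha(X_b)$, and let $\tilde D_b$ be its normalisation.

*Step 1: $\tilde D_b$ is a curve of genus $g$, and $X_b\to\tilde D_b$ is purely inseparable.*

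The surjection $H^1(A)\to H^1(X_b)$ factors through $H^1(\tilde D_b)$. So $\tilde D_b$ is a curve of genus at least $g$. Since $g\ge2$, the Hurwitz formula shows that $X_b\to\tilde D_b$ has separable degree $1$ and that the genera are equal.

*Step 2: the difference map is not generically finite.*

Fix $r\ge2$. Let $Z=X\times_B\dots\times_BX$, with $r$ factors and projections $p_i$. This is an irreducible smooth projective variety of dimension $r+1$. Define
$$\delta:Z\to A^{r-1},\qquad (x_1,\dots,x_r)\mapsto\big(\alpha(x_i)-\alpha(x_1)\big)_{2\le i\le r}.$$
The space $\delta^*H^1(A^{r-1})$ is spanned by the classes $p_i^*u-p_1^*u$ with $u\in H^1(X)$. Classes from $B$ cancel in these differences, so
$$\delta^*H^1(A^{r-1})\subset p_1^*V+\dots+p_r^*V.$$

Let $h$ be an ample class on $A^{r-1}$. By (F6), $(\delta^*h)^{r+1}$ is a sum of products of $2r+2$ classes, each lying in one of the $r$ spaces $p_i^*V$. In every such product, three factors lie in the same space. Hence $(\delta^*h)^{r+1}=0$ by (1). This intersection number would be positive if $\delta$ were generically finite. Therefore
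$$\dim\delta(Z)\le r. \tag{2}$$

*Step 3: any two curves $D_b,D_c$ are translates.*

The irreducible closed set $D_c-D_c$ is a surface. Otherwise it would equal $D_c-d$ for every $d\in D_c(k)$. Then infinitely many translations would preserve $D_c$, whereas $\mathrm{Aut}(\tilde D_c)$ is finite.

Thus, for general $(x_1,x_2)\in X_c^2$, the point $\alpha(x_2)-\alpha(x_1)$ determines $(x_1,x_2)$ up to finitely many choices. The other coordinates of $\delta$ then determine $x_3,\dots,x_r\in X_c$ up to finitely many choices. So $\dim\delta(X_c^r)=r$. By (2) and irreducibility,
$$\delta(X_c^r)=\delta(Z)\supset\delta(X_b^r).$$

This says that any $r$ points of $D_b$ can be moved into $D_c$ by one translation. Since $r$ is arbitrary, any finitely many of the closed sets $D_c-d$, for $d\in D_b(k)$, have a common point. As $A$ is noetherian, all of them have a common point $a\in A(k)$. Then $D_b+a=D_c$.

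*Step 4: conclusion.*

Let $q_b$ be the degree of $X_b\to D_b$, and let $L$ be ample on $A$. Then
$$q_b\,(L\cdot D_b)=\alpha^*L\cdot X_b.$$
The right side is independent of $b$, and so is $L\cdot D_b$ by Step 3. Hence $q_b=q$ is constant.

If $q=1$, then $X_b\cong\tilde D_b\cong\tilde D_c\cong X_c$. Otherwise $q$ is a power of the characteristic, and Step 1 identifies $\tilde D_b$ with the Frobenius twist $X_b^{(q)}$. Thus $X_b^{(q)}\cong X_c^{(q)}$, and $X_b\cong X_c$ because $k$ is perfect. ∎

## 4. Potential good reduction

**Lemma 5** (Oda). *Let $R$ be a discrete valuation ring with fraction field $K$, and let $C\in\mathcal M_{g,0}(K)$ be $\ell$-trivial. Then $C$ has good reduction over some discrete valuation ring dominating $R$.*

*Proof.* Enlarge $R$ so that it is complete, its residue field is algebraically closed, and $C$ has a stable model $\mathcal C$. The Galois action on the Tate module $\pi^{\rm ab}$ is trivial. By (F5), the dual graph of the special fibre $\mathcal C_0$ is a tree.

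Suppose that $\mathcal C_0$ is singular. Then the tree has two leaves $E_1,E_2$, and both have positive genus by stability. Choose connected $\mathbb Z/\ell$-torsors on $E_1$ and $E_2$, and trivial torsors on the other components. Glue them at the nodes to obtain a connected étale cover $\mathcal Y_0\to\mathcal C_0$.

The path from $E_1$ to $E_2$ has $\ell$ distinct lifts to the dual graph of $\mathcal Y_0$, all with the same endpoints. So that graph is not a tree.

The cover lifts to a finite étale cover $\mathcal Y\to\mathcal C$ [SGA1, X 2.1], and $\mathcal Y$ is again a stable curve. Its geometric generic fibre corresponds to a normal subgroup $\pi'\subset\pi$ of index $\ell$. Since $\pi_1(\mathcal Y_K)$ acts on $\pi$ by inner automorphisms, it acts on the Tate module $(\pi')^{\rm ab}$ through the finite group $\pi/\pi'$. This contradicts (F5). ∎

## 5. Strictly local bases

**Proposition 6.** *Let $S=\operatorname{Spec}\mathcal O$, where $\mathcal O$ is a strictly henselian normal local domain with fraction field $K$. Every $\ell$-trivial $C\in\mathcal M_{g,n}(K)$ extends to $S$.*

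### Proof for $n=0$

The Galois action on the $\ell^2$-torsion of the Jacobian is trivial. So $C$ comes from a point $m\in M(K)$, with $M$ as in (F1). Let $\Gamma\subset M\times S$ be the reduced closure of $m$. Let $X\to\Gamma$ be the pullback of the universal curve; its generic fibre is $C$.

We show that the birational map $\Gamma\to S$ is proper and has finite closed fibre. It is then finite, and hence an isomorphism because $S$ is normal. So $X$ is the required extension.

*Properness.* By the valuative criterion [EGA II, 7.3.10], it suffices to show that $m\in M(R)$ for every discrete valuation ring $R\supset\mathcal O$ with fraction field $K$. By Lemma 5, $C$ has good reduction over some $R'$ dominating $R$. The level structure also extends, so $m\in M(R')$. In an affine chart containing this $R'$-point, the coordinates of $m$ lie in $R'\cap K=R$. Hence $m\in M(R)$.

*Finiteness of the closed fibre.* Suppose that the closed fibre contains a proper integral curve $B_0$, with generic point $\xi$.

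There is a discrete valuation ring $R$ of $K$ dominating $\mathcal O_{\Gamma,\xi}$ whose residue field $E$ is finitely generated over $\kappa(\xi)$. To construct it, blow up the closed point of $\operatorname{Spec}\mathcal O_{\Gamma,\xi}$ and take the local ring at a generic point of the exceptional divisor. Then normalise and localise, using the Krull–Akizuki theorem.

By Lemma 3(2) applied over $R$, the curve $X_E$ is $\ell$-trivial. The image of $\mathrm{Gal}_E\to\mathrm{Gal}_{\kappa(\xi)}$ is open. So $X_F$ is $\ell$-trivial for some finite extension $F/\kappa(\xi)$.

Let $k$ be an algebraic closure of the residue field of $\mathcal O$. Let $B$ be the smooth projective $k$-curve whose function field is a compositum $Fk$. It dominates $B_0$, so we obtain a nonconstant morphism $B\to M_k$. By Proposition 4, all closed fibres of the corresponding family are isomorphic. A curve has only finitely many level structures, so $B(k)$ has finite image in $M(k)$. This is a contradiction.

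### Proof for $n>0$

Let $s_1,\dots,s_n$ be the marked points. The discrete group in (F2) is free, so it embeds in $\pi$, and each $c_i$ has infinite order. Choose a finite quotient $G=\pi/\pi'$ in which each $c_i$ has order $e_i\ge4$.

By Lemma 3(3), $\Pi=\pi\times\mathrm{Gal}_K$. The subgroup $\pi'\times\mathrm{Gal}_K$ defines a geometrically connected $G$-cover of $C^\circ$. Let $Y\to C$ be its normal compactification. Since $|G|$ is invertible, the residue fields over the $s_i$ are separable over $K$, so $Y$ is smooth. By Hurwitz,
$$2g(Y)-2=|G|\Big(2g-2+\sum_i(1-1/e_i)\Big)\ge|G|\big(2g-2+\tfrac34n\big)>0.$$

The outer Galois action on $\pi'$ is trivial, and the pro-$\ell$ fundamental group of $Y_{\bar K}$ is a quotient of $\pi'$. So the unmarked curve $Y$ is $\ell$-trivial. By the case $n=0$, it extends to a smooth proper curve $\mathcal Y/S$.

The action of $G$ extends to $\mathcal Y$ by $(*)$. It is faithful on every fibre, since the automorphism scheme is finite and unramified. The invertibility of $|G|$ has two standard consequences.

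* The quotient $\mathcal C=\mathcal Y/G$ is flat, and its formation commutes with base change. So it is a smooth proper curve extending $C$.
* For a subgroup $1\ne I\subset G$, the fixed scheme $\mathcal Y^I$ is smooth over $S$. It is also finite, by faithfulness on the fibres. As $S$ is strictly local, $\mathcal Y^I$ is a disjoint union of sections.

Every point of $Y$ over $s_i$ has nontrivial inertia group, and therefore extends to a section of $\mathcal Y$. In particular, $s_i$ extends to a section of $\mathcal C$.

It remains to prove that these sections are disjoint. If $s_i$ and $s_j$ meet, they meet in the closed fibre. Since $G$ is transitive on the fibres of $\mathcal Y\to\mathcal C$, there are sections $y_i,y_j$ over them through a common closed point.

The stabiliser of this point is an $\ell$-group acting faithfully on the tangent line to the fibre. So it is cyclic and has a unique subgroup $I$ of order $\ell$. The stabilisers of $y_i$ and $y_j$ are nontrivial subgroups of it, so both contain $I$. Thus $y_i$ and $y_j$ are intersecting sections of $\mathcal Y^I$. Hence $y_i=y_j$ and $i=j$. ∎

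## 6. Proof of the criteria

*Proof of Theorem 1.* Full faithfulness follows from $(*)$, and (a)$\Rightarrow$(b) is the functoriality of $\pi_1$.

(b)$\Rightarrow$(c). Choose any prime $\ell$ invertible at $s$. The map $\mathrm{Gal}_{K_s}\to\pi_1(S[1/\ell])$ is trivial, because it factors through $\pi_1(\operatorname{Spec}\mathcal O^{\rm sh}_{S,s})=1$. By (b), the map $\mathrm{Gal}_{K_s}\to\pi_1(\mathcal M_{g,n}[1/\ell])$ is trivial too. Now (F3) and Lemma 3(1) show that $C_{K_s}$ is $\ell$-trivial.

(c)$\Rightarrow$(a). By Proposition 6, $C_{K_s}$ extends over $\mathcal O^{\rm sh}_{S,s}$. By $(*)$, this extension agrees with $C$ over the preimage of $U$. Since $\mathcal M_{g,n}$ is of finite presentation, the extension and this identification spread out to an étale neighbourhood of $s$.

Thus $C$ extends étale locally on $S$. Schemes étale over $S$ are normal, and the preimage of $U$ is dense in each. By full faithfulness, the identifications over $U$ extend uniquely to a descent datum. This datum is effective because $\mathcal M_{g,n}$ is a stack. ∎

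*Proof of Corollary 2.* Lemma 3(1) holds, with the same proof, for $\rho_{\mathbb L}$ and finite groups whose orders have all their prime factors in $\mathbb L$. If $C$ extends to $S$, the corresponding covers $H_G$ extend to $S[1/\mathbb L]$. So $\rho_{\mathbb L}$ factors as stated.

Conversely, given $s\in S$, choose $\mathbb L$ in the collection with $s\in S[1/\mathbb L]$, and choose $\ell\in\mathbb L$. The group $\mathrm{Gal}_{K_s}$ maps trivially to $\pi_1(S[1/\mathbb L])$. Hence $\rho_{\mathbb L}$, and therefore $\rho_\ell$, is trivial on it. This is condition (c) of Theorem 1. ∎
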